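\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\epsilon}
\newcommand{\comp}{{\rm comp}}
\newcommand{\Race}{{\sf Race}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Learning Costs One Parameter]{\bf Learning an Underspecified Model\\ Costs One Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper asks how many parameters a decision maker must carry to learn an optimal action, when he knows only that the environment belongs to some class. Cho and Libgober posed the question and studied it for a monopolist whose demand is smooth and has an increasing hazard rate. We treat arbitrary decision problems. We count parameters at the precision $\eps$ required of the decision, so that $k$ parameters mean an automaton with about $\eps^{-k}$ states, and we require a PAC guarantee from polynomially many observations. If it takes $d$ parameters to name a nearly optimal action, then $d+1+\gamma$ parameters suffice to learn one, for every $\gamma>0$ and every class. Conversely, $d+1$ are necessary whenever the class leaves payoffs locally undetermined. The main step is an automaton with $O((K/\eps)^{1+\gamma})$ states that finds an $\eps$-best of $K$ actions in polynomial time. Earlier procedures store a second action or an aspiration level, which takes order $K^2/\eps$ or $K/\eps^2$ states. Ours stores neither. For a seller of $n$ goods to unit-demand buyers with arbitrary valuations, the complexity is exactly $n+1$. With one good it is $2$ in general and $3/2$ under a Lipschitz density, and an increasing hazard rate changes neither number.\\[2pt]
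\noindent{\sc Keywords.} Underspecified model, Complexity cost, PAC guarantee, Finite automata, Multi-armed bandit, Monopoly pricing
\end{abstract}

\maketitle

\section{Introduction}

A decision maker who knows his environment has to remember only his optimal action. One who knows merely a list of its properties has to learn, and learning takes additional memory. The environments consistent with the list typically form an infinite-dimensional set, so the additional memory could be large. Our objective is to determine how large it is.

Cho and Libgober (2022) formulated this problem. Their decision maker first demands an algorithm that is probably approximately correct (PAC), uniformly over the class and with a polynomial amount of data. Among such algorithms, he prefers the simplest. They show that a monopolist can fit a linear demand curve, with two parameters, when valuations have an increasing hazard rate and a Lipschitz density. The argument follows the first order condition of a single-peaked profit function. It leaves open whether simple algorithms suffice beyond this setting.

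Our exercise differs from theirs in three respects. First, we allow any decision problem with bounded payoffs and independent outcomes. The payoff may be discontinuous and may have any number of local maxima.

Second, we fix the precision of a parameter. A real number of unlimited precision can encode any finite memory in its digits. We therefore count the states of an automaton, as in Rubinstein (1986). Since $k$ bounded parameters stored to precision $\eps$ take about $\eps^{-k}$ values, the exponent of the state count is a number of parameters that no change of encoding can alter.

Third, we do not require a forecast of the payoff. Whether the decision maker has to know how much he can earn is part of the question.

Let $d$ be the number of parameters needed to name a nearly optimal action. We prove that the complexity of PAC learning is at most $d+1$ for every class, and equals $d+1$ for every locally underspecified class (Theorem \ref{thm:complexity}). The lower bound holds even with unlimited data. For these classes, the restriction to polynomial data thus adds nothing to the number of parameters.

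The difficulty lies in the upper bound. A quick search among $K$ actions appears to need a standard of comparison. This can be a second action, as in a tournament, or an aspiration level, as in Simon (1955). The resulting algorithms have $2d+1$ and $d+2$ parameters. We show that the standard need not be stored. For every $\gamma>0$, an automaton with $O((K/\eps)^{1+\gamma})$ states finds an $\eps$-best action in polynomial time (Theorem \ref{thm:main}), while order $K/\eps$ states are necessary in any amount of time. The degree of the polynomial depends on $\gamma$.

We then return to monopoly pricing (Theorem \ref{thm:pricing}). With $n$ goods and no restriction on the joint distribution of valuations, the complexity is $n+1$. A linear demand system, by comparison, has $n^2+n$ coefficients. With one good, a Lipschitz density lowers the complexity, and an increasing hazard rate does not.

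Section \ref{sec:lit} discusses earlier work. Section \ref{sec:desc} sets up the model and states the lower bound. Section \ref{sec:con} builds the algorithm and states the main results, and Section \ref{sec:heur} explains informally why it works. Section \ref{sec:price} treats pricing, and Section \ref{sec:end} lists what remains open. The longer proofs are in the appendices.

\section{Literature Review}\label{sec:lit}

Three lines of work bear on our question. The first studies pricing under unknown demand. Kleinberg and Leighton (2003) and Cole and Roughgarden (2014) bound the regret and the data requirement without charging for memory. Besbes and Zeevi (2015) and Cho and Libgober (2022) show that a linear model can find the optimum of a regular nonlinear demand curve. The lower bound of two parameters in the latter paper comes from the dimension of the required forecast, a price and a quantity. Ours comes from the noise in the data.

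The second studies finite-state learners, beginning with Robbins (1956). Hellman and Cover (1970) solve the problem of testing two hypotheses, Cover and Hellman (1970) treat two arms, and Wilson (2014) develops the economic implications of the testing model. Samaniego (1973) and Leighton and Rivest (1986) treat the estimation of a probability. Most of this literature lets the amount of data tend to infinity, and the survey of Berg, Ordentlich and Shayevitz (2024) stresses how little is known when states and data are limited together. Our lower bound is the Hellman--Cover argument, in the form given by Leighton and Rivest, applied to local perturbations of the kind used by Kleinberg and Leighton. We claim no novelty for that method.

The third designs bandit algorithms with little memory. Liau, Price, Song and Yang (2018), Assadi and Wang (2020) and Huang, Lyu, Zhu and Huang (2026) work with a few stored words or stored arms. A bound of $O(1)$ words says that our complexity is finite, but does not determine it. The closest paper is Liu and Halpern (2020), who count states. They propose an elimination tournament and an aspiration-level rule. Tuned to accuracy $\eps$, these have order $K^2/\eps$ and $K/\eps^2$ states, up to logarithms. We know of no earlier polynomial-time procedure with a smaller exponent.

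The construction borrows three ideas. Mossel and Peres (2005) simulate coins from other coins by finite automata, and Dughmi, Hartline, Kleinberg and Niazadeh (2017) select among coins of unknown bias by a Bernoulli race. Their fast exponential race begins by estimating the largest bias, which is the step we must avoid. Sampling an object one bit at a time, with telescoping probabilities, goes back to Jerrum, Valiant and Vazirani (1986). Producing the digits of a result from a few more digits of the inputs, in a redundant number system, is the principle of on-line arithmetic (Trivedi and Ercegovac, 1977).

\section{Description}\label{sec:desc}

\subsection{Environments}
In each period $t=1,2,\ldots$, the decision maker takes an action $a\in A$, observes an outcome $y$, and receives $u(a,y)\in[0,1]$, where $u$ is known. An \emph{environment} $F$ gives the distribution $F(\cdot\mid a)$ of the outcome, which is independent of the past given the action. Let $r_F(a)$ be the expected payoff. An action is \emph{$\eps$-optimal} if $r_F(a)\ge\sup_{a'}r_F(a')-\eps$.

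\subsection{What the Decision Maker Knows}
He knows that $F$ belongs to a class $\F$, and has no prior over it. Let $K(\eps)$ be the size of the smallest menu of actions that contains an $\eps$-optimal action for every $F\in\F$. The \emph{decision dimension} is
\[
d(\F)=\limsup_{\eps\to0}\frac{\log K(\eps)}{\log(1/\eps)}.
\]
It is the number of parameters he would need if he were told $F$ and had only to record his choice. We assume $d(\F)<\infty$.

\subsection{Algorithms}
An \emph{algorithm} $\A$ consists of a finite set of states, an initial distribution, an action for each state, and a time-invariant rule that draws the next state given the current state and the outcome. Let $|\A|$ be the number of states. There is no clock and no other memory. The algorithm can experiment through random transitions, and the action it is trying is then part of its state.\footnote{Cho and Libgober (2022) likewise include the current price in their measure of complexity.}

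\begin{definition}
$\A$ \emph{learns $\F$ with accuracy $\eps$ and error $\lambda$ by time $T$} if its action $a_t$ satisfies
\[
\Prob_F(a_t\text{ is $\eps$-optimal})\ge1-\lambda\qquad\forall F\in\F,\ \forall t\ge T.
\]
A family $(\A_{\eps,\lambda})_{\eps,\lambda\in(0,1)}$ \emph{PAC guarantees} $\F$ if, for some constant $C$, each $\A_{\eps,\lambda}$ does so by time $C\eps^{-C}\log(2/\lambda)$.
\end{definition}

This is the data requirement of Cho and Libgober, with accuracy measured by the payoff. Corollary \ref{cor:forecast} covers their forecasting criterion.

\subsection{Computational Cost}
The decision maker insists on a PAC guarantee and then economizes on parameters.

\begin{definition}
The \emph{complexity} of $\F$ is
\[
\comp(\F)=\inf\ \sup_{\lambda\in(0,1)}\ \limsup_{\eps\to0}\frac{\log|\A_{\eps,\lambda}|}{\log(1/\eps)},
\]
where the infimum is over the families that PAC guarantee $\F$.
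\end{definition}

The actions of a successful algorithm form a menu, so $\comp(\F)\ge d(\F)$. Equality is possible. If all buyers of a good are known to share one valuation in $[0,1]$, then $d=1$, and it suffices to lower the price in steps of $\eps$ until the good sells. In that example, one price reveals a great deal about others. Underspecification typically removes such links.

\begin{definition}\label{df:local}
A set $U\subset A$ is an \emph{$(\eps,\delta)$-test region} if there are $F,F'\in\F$ such that
\begin{enumerate}
\item $F(\cdot\mid a)=F'(\cdot\mid a)$ for $a\notin U$;
\item $e^{-\delta}F(\cdot\mid a)\le F'(\cdot\mid a)\le e^{\delta}F(\cdot\mid a)$ for $a\in U$;
\item no action is $\eps$-optimal under both $F$ and $F'$.
\end{enumerate}
The class $\F$ is \emph{locally underspecified} if, for some constant $C$, there are $M(\eps)$ disjoint $(\eps,C\eps)$-test regions with
\[
\limsup_{\eps\to0}\frac{\log M(\eps)}{\log(1/\eps)}\ge d(\F).
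\]
\end{definition}

\begin{example}
Let $A=[0,1]^n$, let the outcome be a payoff in $\{0,1\}$, and suppose that $r_F$ is known only to be $1$-Lipschitz. Then $K(\eps)=O(\eps^{-n})$. The payoff functions $\frac12\pm(3\eps-|a-z|)_+$ show that the ball of radius $3\eps$ around any $z$ is an $(\eps,O(\eps))$-test region. The class is therefore locally underspecified. Similarly, with $K\ge2$ actions and unrestricted success probabilities, each single action is such a region.
\end{example}

\begin{proposition}\label{pr:lower}
Suppose that $\A$ learns $\F$ with accuracy $\eps$ and error $\lambda<1/2$ by some finite time. If $U$ is an $(\eps,\delta)$-test region, then at least $\delta^{-1}\log\frac{1-\lambda}{\lambda}$ states of $\A$ have their action in $U$.
\end{proposition}

\begin{proof}
The argument is in Appendix \ref{app:lower}.
\end{proof}

\section{Construction}\label{sec:con}

Fix a menu of $K\ge2$ actions. The construction uses two integers, a base $b\ge5$ and a depth $h\ge2$, which will depend only on $\gamma$. Put
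\[
m=2^h,\qquad B=4b\log(16m),\qquad \theta=e^{-B/2}.
\]

\subsection{Coins and Expansions}
A \emph{routine} is an algorithm whose transitions may also exit with a label. A \emph{coin} is a routine that exits with heads or tails. Its probability of heads generally depends on the environment and is unknown to the decision maker.

\begin{definition}
Let $x$ be a number that depends on the environment. An \emph{expansion} of $x$ is a sequence of coins, numbered $0,1,2,\ldots$, whose probabilities of heads satisfy, in every environment,
\[
q_i\ge e^{-B}\quad\forall i,\qquad x=\sum_{i\ge0}b^{-i}\log q_i .
\]
\end{definition}

Define the \emph{value} of action $a$ as
\[
x_a=\log\frac{1+r_F(a)}{8}\in[-\log8,-\log4].
\]
It has an expansion in which every coin has one state. Coin $0$ plays $a$ and reports heads with probability $(1+u(a,y))/8$. The other coins always report heads.

\subsection{Races}
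A \emph{race of order $k$} has at most $m$ contestants. Contestant $c$ brings coins numbered $0,\ldots,k$, with probabilities of heads $q_{c,0},\ldots,q_{c,k}$. Define weights
\[
w_j(c)=\prod_{i\le j}q_{c,i}^{\,b^{j-i}},\qquad\text{so that}\qquad w_j(c)=w_{j-1}(c)^b\,q_{c,j}.
\]
Place the contestants at the leaves of a binary tree of depth at most $h$. A \emph{block} is the set of contestants below a node, and a block with more than one member splits into two \emph{halves}. For each block $I$ we define routines that exit with a member of $I$.

$\Race_0(I)$ draws $c\in I$ uniformly and tosses its coin $0$. It exits with $c$ on heads, and starts again on tails. For $j\ge1$, $\Race_j(I)$ repeats the following \emph{attempt} until one succeeds.
\begin{enumerate}
\item Set $J=I$.
\item While $|J|>1$, run $\Race_{j-1}(J)$ a total of $b$ times. If all winners lie in the same half of $J$, replace $J$ by that half. The attempt fails as soon as two winners lie in different halves.
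\item When $J=\{c\}$, toss coin $j$ of $c$. Exit with $c$ on heads. The attempt fails on tails.
\end{enumerate}
The race itself is $\Race_k$ on the set of all contestants. Lemma \ref{lm:race} shows that $c$ wins it with probability proportional to $w_k(c)$.

\subsection{The Expansion of a Maximum}\label{sec:max}
The \emph{root} of a coin is the following coin. Toss the original coin repeatedly, and report heads as soon as it shows heads. After each tail, quit with probability $\theta$. On quitting, report heads with probability $\theta^{1/b}$ and tails otherwise. This is a crude substitute for a coin with probability $q^{1/b}$.

Suppose that we have expansions of the values $x_c\in[-\log8,-\log4]$ of $m-1$ \emph{children}. We define coins for their \emph{parent} by induction on $k\ge0$. Coin $k$ of the parent runs a race of order $k$ with the following $m$ contestants.
\begin{itemize}
\item Each child brings its coins $0,\ldots,k-1$. In position $k$ it brings a coin that tosses its coin $k$ and the root of its coin $k+1$, and reports heads if both do.
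\item The parent brings its own coins $0,\ldots,k-1$, which are already defined. In position $k$ it brings a one-state coin with probability $1/8$ of heads.
\end{itemize}
Coin $k$ of the parent reports heads if a child wins. Lemma \ref{lm:max} shows that these coins are an expansion of $\max_c x_c$.

\subsection{The Algorithm}\label{sec:alg}
Take a complete tree with $m-1$ children per node and height $G=\lceil\log K/\log(m-1)\rceil$. Label its leaves with the actions, using each at least once. The value of a node is the largest value of an action below it. Starting from the leaves, Section \ref{sec:max} gives every node an expansion of its value.

Let $k$ be the least integer with $b^k\ge2mGB/\eps$, and let $R$ be the least odd integer with $R\ge18\log(2mG/\lambda)$. A \emph{duel} between two siblings runs $R$ races of order $k$ between them, using coins $0,\ldots,k$ of their expansions. The sibling with more wins takes the duel.

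The algorithm starts at the top of the tree. At each node it holds a duel between the first two children, a duel between the winner and the third child, and so on. It then moves to the final winner. When it reaches a leaf, it plays that action forever.

\begin{theorem}\label{thm:main}
For every $\gamma>0$ there are $b$, $h$ and $C$ such that the following holds for all $K\ge2$ and $\eps,\lambda\in(0,1)$. The algorithm has at most
\[
C\,(K/\eps)^{1+\gamma}\log^2(2/\lambda)
\]
states. In every environment, with probability at least $1-\lambda$, it settles within $C(K/\eps)^C\log(2/\lambda)$ periods on an action whose expected payoff is within $\eps$ of the best of the $K$ actions.
\end{theorem}

\begin{proof}
The argument is in Appendix \ref{app:main}.
\end{proof}

\begin{theorem}\label{thm:complexity}
Every class satisfies $d(\F)\le\comp(\F)\le d(\F)+1$. If $\F$ is locally underspecified, then
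\[
\comp(\F)=d(\F)+1,
\]
and the value is the same if the bound on the amount of data is dropped.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} with accuracy $\eps/2$ to a menu of size $K(\eps/2)$, adding an action if the menu has only one. Since $d(\F)<\infty$, the time is polynomial in $1/\eps$. Hence $\comp(\F)\le(1+\gamma)(d(\F)+1)$ for every $\gamma>0$. If $\F$ is locally underspecified, Proposition \ref{pr:lower} with $\lambda=1/4$ gives $|\A|\ge M(\eps)/(C\eps)$, however long $\A$ takes.
\end{proof}

Taking $\lambda=\eps$ costs only logarithmic factors, and makes the expected long run average payoff optimal within $2\eps$, uniformly over $\F$.

\section{Heuristics}\label{sec:heur}

Start with a familiar rule. Draw an action at random, treat each play as a success with probability $(1+u)/2$, and adopt the action if it yields $L$ successes in a row. Otherwise draw again. The rule has about $KL$ states and adopts $a$ with probability proportional to $(1+r_F(a))^L$, so $L$ of order $\eps^{-1}\log K$ is enough. But a streak of this length takes exponentially long to arrive. The usual remedy is to score each action against a benchmark close to the best payoff, and the benchmark occupies memory.

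A second way to obtain high powers is to take them in stages. Given a routine that selects $c$ with probability proportional to $w(c)$, run it $b$ times and accept if all winners agree. This produces the weights $w(c)^b$. The routine always returns some winner, so the chance of acceptance depends only on relative weights and no benchmark is needed. The obstacle is that the first winner has to be remembered while the routine runs again. That is a second action.

The race removes this obstacle by checking agreement one bit at a time. Once the first bits are agreed, it runs the earlier race only on the block $J$ that they define. The memory spent on naming $J$ is exactly the memory saved by racing on $J$ alone. Each stage then adds only a counter up to $b$, one bit for the half, and the depth of $J$. It multiplies the power by $b$ and the number of states by $2bh$. For $b$ much larger than $h$, these factors have nearly the same logarithm.

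A single race among all $K$ actions is still too slow. Agreement can have probability $K^{1-b}$, and this loss compounds over the stages. We therefore race only a constant number $m$ of contestants and arrange the races in a tree. For this to work, a group of actions must be able to enter a race as though it were its best member.

Expansions make this possible. The numbers $\log q_i$ act as digits of the value, but they are never estimated or stored. To produce its $k$-th digit, a parent races its children against its own first $k$ digits. The odds of that race measure the error of those digits, and the new digit removes most of it. The digit can be crude, because the next one corrects it in turn. Looking one digit ahead in the children keeps the errors from growing with the height of the tree. It costs a factor of order $bh$ per level, which is small next to the branching $m-1=2^h-1$. Both requirements can be met by taking $h\ll b\ll2^h$.

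\section{Monopoly Pricing}\label{sec:price}

A seller posts prices $p\in[0,1]^n$ for $n$ goods. In each period, $N$ buyers draw valuations $v\in[0,1]^n$ independently from an unknown distribution. Each buys at most one good, maximizing $v_i-p_i$ against an outside option of zero, with ties broken toward the higher payment. The seller observes the sales of each good, and his payoff is revenue per buyer. The numbers $n$ and $N$ are fixed.

Let $\mathcal V_n$ be the class of all distributions. For $n=1$, let $\F^0$ consist of those with a continuous positive density on $[0,1]$ and an increasing hazard rate, and let $\mathcal L^\eta$ consist of those with an $\eta$-Lipschitz density on $[0,1]$. The class studied by Cho and Libgober, with support $[0,1]$, is $\F^\eta=\F^0\cap\mathcal L^\eta$.

\begin{theorem}\label{thm:pricing}
For all $n\ge1$ and $\eta>0$,
\[
\comp(\mathcal V_n)=n+1,\qquad \comp(\F^0)=2,\qquad \comp(\mathcal L^\eta)=\comp(\F^\eta)=\tfrac32 .
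\]
\end{theorem}

The value $3/2$ arises because a smooth profit function is flat at its peak. A price of precision $\sqrt\eps$ is then good enough, and counts as half a parameter.

Cho and Libgober ask for a forecast of the optimal price $b^*(F)$ and of the expected quantity $q^*(F)$ sold at that price. To cover their criterion, attach a forecast to each state, and call a state accurate if its forecast is within $\mu$ of $(b^*(F),q^*(F))$. Define PAC guarantee and complexity as before, with $\mu$ in place of $\eps$.

\begin{corollary}\label{cor:forecast}
Under the forecasting criterion, the complexity of $\F^\eta$ is $3$.
\end{corollary}

Both results are proved in Appendix \ref{app:price}. The corollary is consistent with the two-parameter algorithm of Cho and Libgober, whose precision is unrestricted. When all memory is counted at precision $\mu$, the forecast takes two parameters and learning it takes one more.

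\section{Concluding Remarks}\label{sec:end}

The complexity of learning an underspecified model is governed by the set of decisions that may be optimal. The dimension of the set of environments plays no role in the upper bound.

Our results concern the number of parameters, and the algorithm is not economical with data. The exponent $C$ in Theorem \ref{thm:main} grows rapidly as $\gamma\to0$. We have not shown that this growth is necessary, or that the infimum defining $\comp(\F)$ is always attained. We also do not know how many states are needed to learn at the statistically optimal rate. Finally, the construction recomputes its comparisons many times, which requires a stationary environment. It does not cover the duopoly problem raised by Cho and Libgober, where a rival reacts to the experiments.

\appendix

\section{Proof of Proposition \ref{pr:lower}}\label{app:lower}

We use the Markov chain tree theorem (see Leighton and Rivest, 1986). For a finite irreducible chain, the stationary probability of a state $s$ is proportional to the total weight of the spanning trees directed toward $s$. The weight of a tree is the product of the transition probabilities on its edges.

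Take $F,F'$ as in Definition \ref{df:local}, and let $S_U$ be the number of states with action in $U$. Let $E$ be the set of states whose action is $\eps$-optimal under $F$. For large $t$, the state lies in $E$ with probability at least $1-\lambda$ under $F$ and at most $\lambda$ under $F'$. This is the only property of $E$ that we use.

Modify the chain so that in each period, with probability $\xi\in(0,1)$, it restarts from the initial distribution. The reachable states are the same under $F$ and $F'$, and the modified chain is irreducible on them. Let $\pi$ and $\pi'$ be its stationary distributions under $F$ and $F'$.

A tree has at most one edge leaving each state. Transition probabilities under $F$ and $F'$ differ by a factor of at most $e^\delta$ at the states with action in $U$, and agree elsewhere. Each tree weight therefore changes by a factor of at most $e^{\delta S_U}$, so
\[
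\pi(E)\,\pi'(E^c)\le e^{2\delta S_U}\,\pi(E^c)\,\pi'(E).
\]
The stationary distribution is the average of the original period-$t$ distributions with weights $\xi(1-\xi)^{t-1}$. Letting $\xi\to0$ gives $(1-\lambda)^2\le e^{2\delta S_U}\lambda^2$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{Preliminaries}
The \emph{size} of a routine is its number of states. Its \emph{duration} is the supremum, over environments and over starting states, of the expected number of periods until it exits.

We combine routines by giving each call its own copy, with a separate copy for each value of whatever the caller must remember. An exit from one copy is redirected to the initial distribution of the next. Any random choice between calls is part of that transition. The size of the combination is thus the sum of the sizes of the copies, and no memory is left uncounted. Given the past, a fresh call has the same distribution of results as a first call.

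Define constants that depend only on $b$ and $h$:
\[
\beta=2bh,\qquad \Lambda=8\beta m,\qquad W=bh\,m^be^{2B},\qquad V=3W^2 .
\]

\subsection{Races}

\begin{lemma}\label{lm:race}
In a race of order $k$, suppose that coin $i$ of contestant $c$ has probability of heads at least $e^{-2B}$, size $n_{c,i}$ and duration at most $t_i$. Then $c$ wins with probability proportional to $w_k(c)$. The race has size at most $\sum_c\sum_{i\le k}\beta^{k-i}n_{c,i}$ and duration at most $\sum_{i\le k}W^{k-i+1}t_i$.
\end{lemma}

\begin{proof}
We prove the claims for $\Race_j(I)$, for all blocks $I$, by induction on $j$. The routine $\Race_0(I)$ contains one copy of coin $0$ of each $c\in I$, and selects $c$ with probability proportional to $q_{c,0}$. Its duration is at most $(1+e^{2B})t_0\le Wt_0$. Now let $j\ge1$, and write $w(J)=\sum_{c\in J}w_{j-1}(c)$.

\emph{Winner.} An attempt moves from $J$ to its half $J'$ with probability $(w(J')/w(J))^b$. These factors telescope, so the attempt exits with $c$ with probability
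\[
\left(\frac{w_{j-1}(c)}{w(I)}\right)^bq_{c,j}=\frac{w_j(c)}{w(I)^b}.
\]
Attempts are independent and identically distributed, which gives the distribution of the winner. By Jensen's inequality, an attempt succeeds with probability at least $m^{1-b}e^{-2B}$.

\emph{Size.} During step (2), the caller remembers $J$, the number of completed runs, and the half containing their winners. Hence $\Race_j(I)$ consists of at most $2b$ copies of $\Race_{j-1}(J)$ for each block $J\subset I$ with $|J|>1$, and one copy of coin $j$ of each $c\in I$. A contestant lies in at most $h$ such blocks. The size is therefore at most
\[
\sum_{c\in I}\Big(2bh\sum_{i\le j-1}\beta^{j-1-i}n_{c,i}+n_{c,j}\Big)=\sum_{c\in I}\sum_{i\le j}\beta^{j-i}n_{c,i}.
\]

\emph{Duration.} Let $T_j$ be the largest duration of $\Race_j(I)$ over blocks $I$. An attempt, or the remainder of one, has expected length at most $bhT_{j-1}+t_j$. By Wald's identity,
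\[
T_j\le(1+m^{b-1}e^{2B})(bhT_{j-1}+t_j)\le W(T_{j-1}+t_j).\qedhere
\]
\end{proof}

\subsection{Correctness of the Digits}

\begin{lemma}\label{lm:root}
If a coin has probability of heads $q\ge e^{-B}$, then its root has probability of heads $\rho(q)\ge e^{-B}$, and
\[
\tfrac12\le\frac{\rho(q)}{q^{1/b}}\le2e^{B/(2b)}.
\]
The root has the same size as the coin, and at most $1+e^{B/2}$ times its duration.
\end{lemma}

\begin{proof}
We have $\rho(q)=\pi+(1-\pi)\theta^{1/b}$, where $\pi=q/(q+(1-q)\theta)$. In particular $\rho(q)\ge\theta^{1/b}=e^{-B/(2b)}$.

If $q\ge\theta$, then $\rho(q)\in[1/2,1]$ and $q^{1/b}\in[\theta^{1/b},1]$, which gives the bounds. If $\theta^2\le q<\theta$, then $\rho(q)\ge\theta^{1/b}\ge q^{1/b}$. Since $\pi\le q/\theta$ and $\theta\le q/\theta<1$, we also have
\[
\rho(q)\le q/\theta+\theta^{1/b}\le2(q/\theta)^{1/b}.
\]
The root uses one copy of the coin. After the current toss, it makes at most $1/\theta$ further tosses in expectation.
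\end{proof}

\begin{lemma}\label{lm:max}
The parent's coins in Section \ref{sec:max} are an expansion of $x=\max_cx_c$. All coins entered in its races have probability of heads at least $e^{-2B}$.
\end{lemma}

\begin{proof}
Let $q_i$ be the probabilities of the parent's coins, and $q_{c,i}$ those in the expansion of child $c$. Define the scaled remainder
\[
z_k=b^k\Big(x-\sum_{i<k}b^{-i}\log q_i\Big),\qquad\text{so that}\qquad z_{k+1}=b(z_k-\log q_k).
\]
We show by induction that
\begin{equation}\label{eq:inv}
-B\le z_k\le-\log4\qquad\text{and}\qquad q_i\ge e^{-B}\quad\forall i<k.
\end{equation}
This holds for $k=0$, because $z_0=x$. Assume it for $k$. By Lemma \ref{lm:root}, every coin in the race that defines coin $k$ has probability at least $e^{-2B}$, so Lemma \ref{lm:race} applies.

The parent's weight in this race is $\frac18\exp(b^kx-z_k)$. The weight of child $c$ is
\[
\rho(q_{c,k+1})\prod_{i\le k}q_{c,i}^{\,b^{k-i}}
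=e^{b^kx_c}\cdot\frac{\rho(q_{c,k+1})}{q_{c,k+1}^{1/b}}\cdot\prod_{i\ge k+2}q_{c,i}^{-b^{k-i}}.
\]
The last product lies between $1$ and $e^{B/(b(b-1))}\le e^{B/(4b)}$. By Lemma \ref{lm:root}, the child's weight is $e^{b^kx_c}$ times a factor in $[\frac12,\,2e^{3B/(4b)}]$.

Let $O_k$ be the total weight of the children divided by the parent's weight. Since $1\le\sum_ce^{b^k(x_c-x)}\le m$ and $16m=e^{B/(4b)}$,
\[
4e^{z_k}\le O_k\le16m\,e^{3B/(4b)}e^{z_k}=e^{B/b}e^{z_k}.
\]
Now $q_k=O_k/(1+O_k)$ and $4e^{z_k}\le1$, so
\[
2e^{z_k}\le q_k\le e^{B/b}e^{z_k}.
\]
It follows that $q_k\ge e^{-B}$ and $-B\le z_{k+1}\le-b\log2\le-\log4$. This proves \eqref{eq:inv}. Since $z_k$ is bounded, $\sum_ib^{-i}\log q_i=x$.
\end{proof}

\subsection{Size and Duration of the Digits}

\begin{lemma}\label{lm:cost}
Coin $k$ of a node at height $g$ has size at most $\Lambda^g(3\beta)^k$ and duration at most $V^{2g+k}$.
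\end{lemma}

\begin{proof}
At a leaf, every coin has size and duration $1$. We use induction on $g$ and, for each $g\ge1$, on $k$.

Apply the size bound of Lemma \ref{lm:race}. Each child contributes at most
\[
\Lambda^{g-1}\Big(\sum_{i\le k}\beta^{k-i}(3\beta)^i+(3\beta)^{k+1}\Big)\le\Big(\tfrac32+3\beta\Big)\Lambda^{g-1}(3\beta)^k,
\]
where the second term accounts for the root. The parent contributes at most
\[
\Lambda^g\sum_{i<k}\beta^{k-i}(3\beta)^i+1\le\tfrac12\Lambda^g(3\beta)^k+1.
\]
Since $(m-1)(\frac32+3\beta)+1\le4\beta m=\Lambda/2$, the total is at most $\Lambda^g(3\beta)^k$.

The coins entered in position $i<k$ have duration at most $V^{2g+i}$. Those in position $k$ have duration at most
\[
V^{2g-2+k}+(1+e^{B/2})V^{2g-1+k}\le WV^{2g+k-1}.
\]
By Lemma \ref{lm:race} and $W/V\le1/2$, the race has duration at most
\[
\sum_{i<k}W^{k-i+1}V^{2g+i}+W^2V^{2g+k-1}\le\frac{2W^2+W^2}{V}\,V^{2g+k}=V^{2g+k}.\qedhere
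\]
\end{proof}

\subsection{Assembling the Bounds}
Let $G$, $k$ and $R$ be as in Section \ref{sec:alg}. The algorithm holds at most $mG$ duels.

\emph{Accuracy.} In a duel, the weight of node $c$ is $e^{b^kx_c}$ times a factor in $[1,e^{B/(b-1)}]$. If the two values differ by at least $B/b^k$, the better node wins each race at odds of at least $e^{3B/4}\ge2$. By Hoeffding's inequality, it loses the duel with probability at most $e^{-R/18}\le\lambda/(2mG)$.

With probability at least $1-\lambda/2$, therefore, every duel is won by a node whose value is within $B/b^k$ of the larger of the two. Each duel then lowers the largest value among the actions still in contention by at most $B/b^k$. The value of the final action is within $mGB/b^k\le\eps/2$ of the best. Since $r=8e^x-1$ has derivative at most $2$ for $x\le-\log4$, its payoff is within $\eps$ of the best.

\emph{Time.} By Lemmas \ref{lm:race} and \ref{lm:cost}, a race in a duel has duration at most
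\[
\sum_{i\le k}W^{k-i+1}V^{2G-2+i}\le T_*:=\lceil V^{2G+k}\rceil .
\]
Divide time into intervals of $2T_*$ periods. Until the algorithm settles, each interval completes a race with conditional probability at least $1/2$, by Markov's inequality. At most $mGR$ races are needed. By comparison with a binomial variable and Hoeffding's inequality, the algorithm has settled after $4mGR$ intervals, except with probability $e^{-mGR/2}\le\lambda/2$.

\emph{States.} While a race runs, the algorithm remembers the current node, the pair of children in the duel, and the score. There are at most $m^{G-g}\le\Lambda^{G-g}$ nodes at height $g$, at most $m^2$ pairs, and at most $R^2$ scores. By Lemmas \ref{lm:race} and \ref{lm:cost}, a race between two children of such a node has size at most $3\Lambda^{g-1}(3\beta)^k$. Including one absorbing state per action,
\[
|\A|\le3Gm^2R^2\Lambda^G(3\beta)^k+K.
\]

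\emph{Choice of constants.} We may assume $\gamma\le1$. Let $b=h^{\lceil4/\gamma\rceil}$, and take $h\ge6$ so large that
\[
3\beta=6bh\le b^{1+\gamma/2}\qquad\text{and}\qquad\Lambda=16bh\,2^h\le(2^h-1)^{1+\gamma/2}.
\]
Now $b,m,B,V$ are constants. We have $(m-1)^G\le mK$ and $b^k\le2bmGB/\eps$, so
\[
\Lambda^G(3\beta)^k\le\big(2bm^2B\,GK/\eps\big)^{1+\gamma/2}.
\]
Since $G=O(\log K)$ and $R=O(\log(2G/\lambda))$, the bound on the states follows. The same two inequalities bound $T_*$ by a polynomial in $K/\eps$. Hence the time $8mGRT_*$ is at most $C(K/\eps)^C\log(2/\lambda)$. \qed

\section{Proofs of Theorem \ref{thm:pricing} and Corollary \ref{cor:forecast}}\label{app:price}

Positive constants $c,C$ may depend on $n$, $N$ and $\eta$, and $\eps$ is small. By Theorem \ref{thm:complexity} and Proposition \ref{pr:lower}, a class has complexity $d+1$ if $K(\eps)=O(\eps^{-d})$ and there are $c\eps^{-d}$ disjoint $(\eps,C\eps)$-test regions. Since $\F^0\subset\mathcal V_1$ and $\F^\eta\subset\mathcal L^\eta$, it suffices to construct menus for $\mathcal V_n$ and $\mathcal L^\eta$, and test regions for $\mathcal V_n$, $\F^0$ and $\F^\eta$.

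\subsection{Menus}
For $\mathcal V_n$ we use a standard rounding argument (cf.\ Balcan, Blum, Hartline and Mansour, 2008). Order the goods so that $p_1\le\cdots\le p_n$. Given a mesh $\Delta$, choose $s_i\in[(i-1)\Delta,i\Delta)$ such that $p_i-s_i$ is a multiple of $\Delta$, and discount good $i$ by $\min(s_i,p_i)$.

The discounts are nondecreasing in $i$. A buyer of good $i$ either switches to a good with a strictly larger discount, and hence a larger index, or still finds good $i$ optimal. In both cases she pays at least $p_i-n\Delta$. So $K(\eps)=O(\eps^{-n})$.

For $\mathcal L^\eta$, the density satisfies $f\le1+\eta$. Revenue $r(p)=p(1-F(p))$ has an interior maximum, and $r'$ is $(2+3\eta)$-Lipschitz. A grid of mesh $c\sqrt\eps$ therefore suffices.

\subsection{Test Regions for Many Goods}
Fix $z\in[\frac14,\frac12]^n$ and a small $\ell$, and let $U=z+(-\ell,\ell)^n$. Fix a smooth function $\psi$ with compact support in $(-1,1)^n$ and $\partial_i\psi(0)=-1$ for all $i$. Let $Q^\pm$ have density
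\[
\ell^{-n}\Big[2^{-n}\pm\kappa\Big(\partial_1\cdots\partial_n\sum_j\partial_j\psi\Big)\Big(\frac{v-z}{\ell}\Big)\Big]
\]
on $U$. These are probability distributions if the constant $\kappa>0$ is small.

Under a distribution with a density and distribution function $\Gamma$, good $i$ is bought with probability $\int_0^\infty\partial_i\Gamma(p+t\mathbf 1)\,dt$. Our perturbation adds $\pm\kappa\sum_j(\partial_j\psi)((v-z)/\ell)$ to $\Gamma(v)$. By the fundamental theorem of calculus, it adds
\[
\mp\kappa\,(\partial_i\psi)\big((p-z)/\ell\big)
\]
to the probability that good $i$ is bought. This is zero for $p\notin U$, and is $\pm\kappa$ at $p=z$.

Next, let $P$ have $n+1$ equally likely types. One type values nothing. Type $i$ values only good $i$, at $1$ with probability $\pi_i$ and at $z_i$ otherwise. Its revenue function is
\[
r_P(p)=\frac1{n+1}\sum_ip_i\big(\mathbb I(p_i\le z_i)+\pi_i\,\mathbb I(p_i>z_i)\big).
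\]
Let $F^\pm=(1-\omega)P+\omega Q^\pm$, where $\omega=\kappa'\ell$ for a small constant $\kappa'$. Set $\pi_i=1/8$ for $i\ge2$. Choose $\pi_1=z_1+O(\omega)$ so that $z$ and $z'=(1,z_2,\ldots,z_n)$ earn the same revenue under $(F^++F^-)/2$. Then
\begin{equation}\label{eq:flip}
r_{F^\pm}(z)-r_{F^\pm}(z')=\pm\omega\kappa\sum_iz_i .
\end{equation}

The thresholds $z_i$ divide the price space into $2^n$ boxes. On each, $r_P$ has slope at least $1/(8(n+1))$ in every coordinate. The densities of $Q^\pm$ are $O(\ell^{-n})$ on a cube of side $2\ell$, so $\omega r_{Q^\pm}$ is Lipschitz with constant $O(\omega/\ell)=O(\kappa')$. For small $\kappa'$, revenue under $F^\pm$ is thus maximized on each box at its upper corner. Among the corners, replacing $p_i=1$ by $p_i=z_i$ is profitable for $i\ge2$, because $z_i-\pi_i\ge1/8$. Hence $z$ is best among prices with $p_1\le z_1$, and $z'$ is best among the others.

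Take $\ell=C\eps$, with $C$ so large that $\omega\kappa/4>\eps$. By \eqref{eq:flip}, the $\eps$-optimal prices have $p_1\le z_1$ under $F^+$ and $p_1>z_1$ under $F^-$. At prices in $U$, each of a buyer's $n+1$ choices has probability at least $c$, and these probabilities differ by at most $\omega=O(\eps)$ between $F^+$ and $F^-$. So $U$ is an $(\eps,O(\eps))$-test region. Varying $z$ gives $c\eps^{-n}$ disjoint ones.

\subsection{Test Regions under an Increasing Hazard Rate}\label{app:ihr}
Let $n=1$. Write $D=1-F$ for demand and $\chi=f/D$ for the hazard rate, so that $(\log r)'(p)=1/p-\chi(p)$. Let $U=(z-\ell,z+\ell)$. We use two families of base distributions, each with a curvature parameter $\sigma$.

For $\F^\eta$, let $\sigma=1$ and
\[
D(p)=(1-p)\Big(1+\frac{\alpha p}2\Big),\qquad \alpha=\frac{2(2z-1)}{z(2-3z)}.
\]
Here $z$ ranges over an interval $[\frac12,\frac12+c]$ on which $0\le\alpha\le\min(1,\eta/2)$. The density is $1+\alpha(p-\frac12)$, and $\chi'=\alpha/D+\chi^2>0$.

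For $\F^0$, let $\sigma=1/\ell$ and $z\in[\frac14,\frac13]$, and define
\[
\chi(p)=\frac1{1-p}+\Big(\frac1z-\frac1{1-z}\Big)s(p),\qquad D(p)=\exp\Big(-\int_0^p\chi\Big).
\]
Here $s$ equals $0$ to the left of $U$, equals $2$ to its right, and is linear in between. The density $\chi D$ extends to a continuous positive function on $[0,1]$.

In both cases $\chi(z)=1/z$. On $U$, we have $c\sigma\le\chi'\le C\sigma$, and $D$ is bounded away from $0$ and $1$. Fix a smooth $\phi$ with compact support in $(-1,1)$ and $\phi'(0)=1$, and put
\[
D^\pm(p)=D(p)\exp\Big(\pm\kappa\sigma\ell^2\phi\Big(\frac{p-z}\ell\Big)\Big).
\]
Then $\chi^\pm=\chi\mp\kappa\sigma\ell\phi'$ and $(\chi^\pm)'=\chi'\mp\kappa\sigma\phi''$ on $U$, with $\phi',\phi''$ evaluated at $(p-z)/\ell$. For a small constant $\kappa$, the hazard rates $\chi^\pm$ are increasing, and they agree with $\chi$ outside $U$. So $D^\pm$ define distributions $F^\pm\in\F^0$. If $\sigma=1$, then on $U$
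\[
(f^\pm)'=\big((\chi^\pm)'-(\chi^\pm)^2\big)D^\pm=\alpha+O(\kappa),
\]
so $F^\pm\in\F^\eta$ for small $\kappa$.

The functions $\log r_{F^\pm}$ are concave. Their slopes at $z$ are $\pm\kappa\sigma\ell$, and their second derivatives are $O(\sigma)$ on $U$. Each slope therefore keeps at least half its size within a distance $c\ell$ of $z$. It follows that
\begin{equation}\label{eq:sep}
b^*(F^-)\le z-c\ell,\qquad b^*(F^+)\ge z+c\ell .
\end{equation}
Moreover, every $p\le z$ loses at least $c\sigma\ell^2$ under $F^+$, and every $p\ge z$ loses at least $c\sigma\ell^2$ under $F^-$.

Choose $\ell$ so that $\sigma\ell^2$ is a large constant times $\eps$. Then no price is $\eps$-optimal under both distributions. The ratios $D^+/D^-$ and $(1-D^+)/(1-D^-)$ are $e^{O(\sigma\ell^2)}$ on $U$, and $D^+=D^-$ elsewhere. So $U$ is an $(\eps,O(\eps))$-test region. There are $c/\ell$ disjoint ones, which is of order $\eps^{-1}$ for $\F^0$ and $\eps^{-1/2}$ for $\F^\eta$. This proves Theorem \ref{thm:pricing}. \qed

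\subsection{Forecasts}
For the lower bound, use Section \ref{app:ihr} with $\sigma=1$ and $\ell=C\mu$. For large $C$, \eqref{eq:sep} shows that no forecast is accurate under both $F^+$ and $F^-$. Apply Appendix \ref{app:lower} with $E$ the set of states that are accurate under $F^+$, and with $\delta=O(\mu^2)$. Each of $c/\mu$ disjoint regions needs $c\mu^{-2}$ states.

For the upper bound, let $F\in\F^\eta$. The price $1/(2(1+\eta))$ earns at least $1/(4(1+\eta))$. The function $1/p-\chi(p)$ decreases at rate at least $1$, so
\[
\log r(p)\le\log r(b^*)-(p-b^*)^2/2.
\]
An $\eps$-optimal price is therefore within $C\sqrt\eps$ of $b^*$. Since $D$ is $(1+\eta)$-Lipschitz, taking $\eps=c\mu^2$ puts $(p,D(p))$ within $\mu/2$ of $(b^*,q^*)$. Theorem \ref{thm:main}, applied with error $\lambda/2$ to $O(1/\mu)$ prices, finds such a price with $O(\mu^{-3(1+\gamma)})$ states for fixed $\lambda$.

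It remains to estimate $D(p)$ within $\Delta=\mu/2$. Replace each absorbing state by the counter of Samaniego (1973), which can be described as follows. Imagine $L=\lceil2\Delta^{-2}\log(6/\lambda)\rceil$ bits, initially zero. In each period, overwrite a uniformly chosen bit by a bit that equals $1$ with probability equal to the fraction of buyers who bought. The number of ones is a Markov chain, so $L+1$ states suffice. Forecast the fraction of ones.

At any time at least $4L/\Delta$ periods after the counter starts, the probability that more than $\Delta L/2$ bits have never been overwritten is at most $2^L(1-\Delta/2)^{4L/\Delta}\le e^{-L}$. Given the chosen positions, the overwritten bits are independent with mean $D(p)$. Their sum is within $\Delta L/2$ of its mean, except with probability $2e^{-\Delta^2L/2}$. The forecast is thus within $\Delta$ of $D(p)$, except with probability $\lambda/2$. The counters add $O(\mu^{-3}\log(2/\lambda))$ states and periods, which proves Corollary \ref{cor:forecast}. \qed

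\end{document}
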